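\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf k}
\newcommand{\KK}{\mathbf K}
\newcommand{\PP}{\mathbf P}
\newcommand{\Aff}{\mathbf A}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\bq}{\mathbf q}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cC}{\mathscr C}
\newcommand{\cE}{\mathscr E}
\newcommand{\cL}{\mathscr L}
\newcommand{\cM}{\mathscr M}
\newcommand{\cN}{\mathscr N}
\newcommand{\cO}{\mathscr O}
\newcommand{\cR}{\mathscr R}
\newcommand{\cU}{\mathscr U}
\newcommand{\cV}{\mathscr V}
\newcommand{\MGM}{\mathfrak M^{\mathrm{GM}}}
\newcommand{\rS}{\mathrm S}
\newcommand{\rT}{\mathrm T}
\newcommand{\rG}{\mathrm G}
\newcommand{\brS}{\overline{\mathrm S}}
\newcommand{\hrS}{\widehat{\mathrm S}}
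\newcommand{\Adm}{\mathrm{Adm}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\CGr}{\mathsf{CGr}}
\newcommand{\LGr}{\mathsf{LGr}}
\newcommand{\LGradv}{\mathsf{LGr}_{\mathrm{adv}}}
\newcommand{\gquot}{/\!\!/}
\newcommand{\bw}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{remark}
\newtheorem{defi}[lemm]{Definition}

\begin{document}

\title[Moduli of Gushel--Mukai varieties]{Gushel--Mukai varieties: moduli by completing the square}
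\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Debarre and Kuznetsov proved that the moduli stack of smooth Gushel--Mukai varieties of dimension $3$, $4$, or $5$ is the quotient by $\PGL_6$ of a generalized root stack over a Lagrangian intersection locus, and that its coarse moduli space is a GIT quotient. We give a short self-contained proof, which treats dimension $6$ at the same time. The main step is to complete the square in a symmetric matrix. This can be done over any base scheme, so no modification of vector bundles and no blow up is needed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\kk$ be a field of characteristic zero, let $V_5$ be a $5$-dimensional $\kk$-vector space, and let $n\in\{3,4,5,6\}$. A {\sf smooth Gushel--Mukai (GM) variety} of dimension $n$ is a smooth $n$-dimensional intersection
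\[
X=\CGr(2,V_5)\cap\PP(W)\cap Q\ \subset\ \PP(\kk\oplus\bw2V_5)
\]
of the cone over the Grassmannian, a linear space of dimension $n+4$, and a quadric. It is {\sf ordinary} if the projection $\mu\colon W\to\bw2V_5$ is injective, and {\sf special} otherwise.

The quadrics through $X$ form a $6$-dimensional space $V_6$, which contains $V_5$ as the space of Pl\"ucker quadrics. Extending work of O'Grady and of Iliev and Manivel~\cite{IM}, Debarre and Kuznetsov attached to $X$ a Lagrangian subspace $A\subset\bw3V_6$ without decomposable vectors~\cite{DK1}. The pairs $(A,V_5)$ that occur form a locally closed subscheme
\[
\brS_n\subset\LGr(\bw3V_6)\times\PP(V_6^\vee).
\]
It has an open stratum $\rS_n$, where $\dim(A\cap\bw3V_5)=5-n$ and $X$ is ordinary, and a closed stratum $\rS_{n-1}$, where this dimension is $6-n$ and $X$ is special. In~\cite{DK3}, they constructed a generalized root stack $\hrS_n\to\brS_n$, with stabilizers $\bmu_2$ along $\rS_{n-1}$. Their main result, \cite[Theorem~5.11]{DK3}, is that for $n\le5$ the moduli stack $\MGM_n$ of smooth GM varieties satisfies
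\begin{equation}\label{eq:main}
\MGM_n\simeq\hrS_n/\PGL(V_6)
\end{equation}
and is a smooth separated Deligne--Mumford stack. Its coarse moduli space is $\brS_n\gquot\PGL(V_6)$ by \cite[Theorem~5.15]{DK3}. We give a short proof of these statements, for all four values of $n$ (Theorems~\ref{theorem:main} and~\ref{theorem:coarse}).

The difficulty is to recover from its Lagrangians a family that has both ordinary and special members. In~\cite{DK3}, this is first done when the Lagrangian special locus is twice a Cartier divisor, by factoring a morphism of vector bundles and taking a Hecke transform of a family of quadrics. That situation is reached by blowing up a cover of $\hrS_n$, and the family is then descended along the blow up. The morphism in the other direction comes from a universal property of $\hrS_n$ and from the smoothness of $\MGM_n$, proved in~\cite{KP}. The argument also relies on the double covers of~\cite{DK2} and on O'Grady's results about the strata of EPW sextics. We know of no other proof; the survey~\cite{De}, updated in 2025, refers to this one.

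Our proof uses none of these steps. The variety $X$ is given by the map $\mu$ and an equation $q$ of $Q$. In a suitable chart of the Lagrangian Grassmannian, $A$ is the graph of the symmetric matrix $s=\mu q^{-1}\mu^T$. After completing the square, $s=\diag(s_0,s_1)$ with $s_0$ invertible of size $n+4$. There is then a unique basis of $W$ of volume $1$ in which
\[
\mu=\begin{pmatrix}1&0\\0&x\end{pmatrix},\qquad
q=\begin{pmatrix}s_0^{-1}&0\\0&c\end{pmatrix},\qquad\text{so that}\qquad s_1=xx^T/c,
\]
where $x$ is a column of length $6-n$ and $c$ is a unit. To recover $X$ from $A$ is therefore to extract a square root of $s_1$, and such square roots are what $\hrS_n$ parameterizes.

Section~\ref{section:linear} contains this computation (Proposition~\ref{proposition:torsor}). In Section~\ref{section:gm}, we write $\MGM_n$ as a quotient of an open set of pairs $(\mu,q)$, and in Section~\ref{section:global} we deduce~\eqref{eq:main}. We also describe families of GM varieties by Lagrangian data over an arbitrary scheme, with no Cartier hypothesis (Corollary~\ref{corollary:families}).

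Several ingredients come from earlier work. The formula for $A$ is that of \cite[Theorem~3.6]{DK1}, in the form given in~\cite{De} for ordinary varieties. The smoothness criterion of Proposition~\ref{proposition:smooth} is \cite[Theorem~3.16]{DK1}, and our proof adapts the one in~\cite{De}. Proposition~\ref{proposition:data} is a version of \cite[Theorem~3.7]{DK3}, and the use of the excess conormal bundle in it is taken from~\cite{DK1}. The map $x\mapsto xx^T$ is the local model for the double covers of~\cite{DK2}. Lemma~\ref{lemma:stable} is \cite[Corollary~2.5.1]{OG}. We include proofs of all that we use from these sources, and quote only general facts, such as Bott's theorem and the basic results of GIT. Finally, our change of chart is a standard device for generating functions of Lagrangians (see~\cite{Ho}), and the equations~\eqref{eq:chart} are the classical relations between vector invariants of a special orthogonal group~\cite{We}.

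\section{Preliminaries on quadratic forms and Lagrangian subspaces}\label{section:linear}

Schemes are over $\kk$, and $Y/G$ denotes a quotient stack. Throughout the article,
\[
d:=n+5,\qquad e:=10-d=5-n,
\]
and $\bw{-1}$ is zero. In this section, $U$ and $W$ are vector spaces of dimensions $10$ and $d$. Each carries a volume form, and all bases are required to have volume $1$. We give $U^\vee\oplus U$ the symplectic form $\langle\xi,u'\rangle-\langle\xi',u\rangle$. For a Lagrangian $A\subset U^\vee\oplus U$, we write $\varphi\colon A\to U$ for the projection.

\subsection{Admissible pairs}

Consider pairs $(\mu,q)\in\Hom(W,U)\times\Sym^2W^\vee$. We view $q$ both as a bilinear form and as a map $W\to W^\vee$.

\begin{defi}
A pair $(\mu,q)$ over an algebraically closed field is {\sf admissible} if $q(w,w)\ne0$ for all nonzero $w\in\Ker(\mu)$. This forces $\dim\Ker(\mu)\le1$. Admissible pairs form an open subscheme $\Adm\subset\Hom(W,U)\times\Sym^2W^\vee$.
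\end{defi}

Define $i\colon U^\vee\oplus W\to U^\vee\oplus U$ and $j\colon U^\vee\oplus W\to W^\vee$, and a subspace of $U^\vee\oplus U$, by
\[
i(\xi,w)=(\xi,\mu w),\qquad j(\xi,w)=qw-\mu^T\xi,\qquad A(\mu,q):=i(\Ker(j)).
\]

\begin{lemm}\label{lemma:lagrangian}
Let $(\mu,q)$ be admissible. Then $j$ is surjective, $i$ is injective on $\Ker(j)$, and $A=A(\mu,q)$ is a Lagrangian with $A\cap U^\vee=\Ker(\mu^T)$. It is the graph of a map $s\colon U^\vee\to U$ if and only if $q$ is invertible, and then $s=\mu q^{-1}\mu^T$.
\end{lemm}

\begin{proof}
The transpose $w\mapsto(-\mu w,qw)$ of $j$ is injective, so $j$ is onto and $\dim\Ker(j)=10$. For $(\xi,w)$ and $(\xi',w')$ in $\Ker(j)$, we have
\[
\langle\xi,\mu w'\rangle=q(w,w')=\langle\xi',\mu w\rangle,
\]
so $A$ is isotropic. Taking $w'=w$ shows that on $\Ker(j)$, the condition $\mu w=0$ implies $w=0$. This gives the injectivity and the formula for $A\cap U^\vee$. Lastly, $A\cap U=\mu(\Ker(q))\simeq\Ker(q)$, and if $q$ is invertible, $\Ker(j)$ is defined by $w=q^{-1}\mu^T\xi$.
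\end{proof}

We thus have an exact sequence of vector bundles on $\Adm$,
\begin{equation}\label{eq:sequence}
0\to A\to U^\vee\oplus W\xrightarrow{\ j\ }W^\vee\to0,
\end{equation}
and the volume forms determine a generator $a(\mu,q)$ of $\det(A)\subset\bw{10}(U^\vee\oplus U)$. Where $q$ is invertible, $q^{-1}$ splits~\eqref{eq:sequence}, so for a basis $(\xi_k)$ of $U^\vee$ we get
\begin{equation}\label{eq:a}
a(\mu,q)=\det(q)\cdot(\xi_1+s\xi_1)\wedge\dots\wedge(\xi_{10}+s\xi_{10}).
\end{equation}
We also set $r(\mu):=\mu w_1\wedge\dots\wedge\mu w_d\in\bw dU$, where $(w_k)$ is a basis of $W$.

\subsection{Completing the square}\label{subsection:square}

Let $L\subset\LGr(U^\vee\oplus U)$ be the locally closed subscheme where $\bw{d+1}\varphi=0$ and $\varphi$ has rank at least $d-1$ at each point. For $a\in\det(A)$, let $a_p$ be its component in $\bw{10-p}U^\vee\otimes\bw pU$. On $L$, we have $a_p=0$ for all $p>d$. It follows that $a_d$ is unchanged by the shears
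\[
\tau_b(\xi,u)=(\xi+bu,u),\qquad b\colon U\to U^\vee.
\]
We identify $r\in\bw dU$ with the linear form $\eta\mapsto\eta\wedge r$ on $\bw eU$, so that $a_d\in\bw dU\otimes\bw dU$.

\begin{defi}
Let $T\to L$ be the scheme of triples $(A,a,r)$, where $A$ is a point of $L$, $a$ generates $\det(A)$, and $r\in\bw dU$ satisfies
\begin{equation}\label{eq:T}
r\otimes r=a_d,\qquad\varphi(A)\wedge r=0.
\end{equation}
The group $\Gm$ acts on $T$ by $t\cdot(A,a,r)=(A,t^2a,tr)$.
\end{defi}

If $A$ is the graph of $s$ and $a=\delta\cdot\bigwedge_k(\xi_k+s\xi_k)$, the equations~\eqref{eq:T} read
\begin{equation}\label{eq:chart}
r\otimes r=\delta\cdot\bw ds,\qquad s(U^\vee)\wedge r=0.
\end{equation}
We claim that there is an $\SL(W)$-invariant morphism
\[
\Phi\colon\Adm\longrightarrow T,\qquad(\mu,q)\longmapsto\bigl(A(\mu,q),\,a(\mu,q),\,r(\mu)\bigr).
\]
Indeed, $\varphi$ factors through $\mu$, whence $\bw{d+1}\varphi=0$ and $\varphi(A)\wedge r=0$. By Lemma~\ref{lemma:lagrangian}, $\varphi$ has at each point the same rank as $\mu$, which is at least $d-1$. The equation $r\otimes r=a_d$ and the invariance may be checked on the dense open subset of the smooth scheme $\Adm$ where $q$ is invertible. There they follow from~\eqref{eq:a} and the identity $\bw d(\mu q^{-1}\mu^T)=\det(q)^{-1}\,r\otimes r$.

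\begin{prop}\label{proposition:torsor}
{\rm(a)} The morphism $\Phi\colon\Adm\to T$ is a Zariski locally trivial $\SL(W)$-torsor.

{\rm(b)} Let $Z$ be the scheme of symmetric matrices of size $e+1$ whose $2\times2$ minors vanish. Zariski locally on $L$, the morphism $T\to L$ is
\[
B\times\Aff^{e+1}\times\Gm\longrightarrow B\times Z,\qquad(\beta,x,c)\longmapsto(\beta,\,xx^T/c),
\]
with $B$ open in an affine space. The $\Gm$-weights of $x$ and $c$ are $1$ and $2$, and the entries of $x$ span the same $\cO_B$-module as the coordinates of $r$.
\end{prop}

\begin{proof}
\emph{Choice of a chart.} For $b$ symmetric, the shear $\tau_b$ is symplectic, and it acts on $T$ by $(A,a,r)\mapsto(\tau_bA,\tau_ba,r)$. Let it act on $\Adm$ by $(\mu,q)\mapsto(\mu,q+\mu^Tb\mu)$. The automorphism $(\xi,w)\mapsto(\xi+b\mu w,w)$ has determinant $1$, identifies the sequences~\eqref{eq:sequence} of these two pairs, and lifts $\tau_b$. Hence $\Phi$ commutes with $\tau_b$.

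The Lagrangians $\tau_b^{-1}(U)$ fill a dense open subset of $\LGr(U^\vee\oplus U)$. Given a point $A$ of $L$, a general shear therefore makes $A$ transverse to $U$, that is, the graph of a symmetric map $s$. This map has rank at least $d-1$, so in a general basis of $U$ its upper left block $s_0$ of size $d-1$ is invertible. Both general choices can be made over the infinite field $\kk$. It is thus enough to work over the open subset of $L$ where
\[
s=\begin{pmatrix}1&0\\y&1\end{pmatrix}\begin{pmatrix}s_0&0\\0&s_1\end{pmatrix}\begin{pmatrix}1&y^T\\0&1\end{pmatrix},\qquad\det(s_0)\ne0.
\]
The condition $\bw{d+1}s=0$ is equivalent to $\bw2s_1=0$. This open subset is therefore $B\times Z$, where $B$ is the space of pairs $(s_0,y)$. Over $B$, we change the basis of $U$ by the triangular matrix above. In the new basis $(u_k)$, we have $s=\diag(s_0,s_1)$. We write $U=U_0\oplus U_1$ accordingly.

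\emph{The scheme $T$.} The second equation in~\eqref{eq:chart} gives $U_0\wedge r=0$, so $r=u_1\wedge\dots\wedge u_{d-1}\wedge x$ for a unique $x\in U_1$. The first then gives $xx^T=cs_1$, where $c:=\delta\det(s_0)$. Conversely, for any $x$ and any unit $c$, the pair
\begin{equation}\label{eq:normal}
\mu=\begin{pmatrix}1&0\\0&x\end{pmatrix},\qquad q=\begin{pmatrix}s_0^{-1}&0\\0&c\end{pmatrix}
\end{equation}
is admissible, and its image by $\Phi$ is a point of $T$ with these values of $x$ and $c$. This proves~(b) and provides a section of $\Phi$ over our chart.

\emph{The fibers of $\Phi$.} Let $(\mu,q)$ be a point of $\Adm$, with values in any scheme, that lies over our chart. By Lemma~\ref{lemma:lagrangian}, $q$ is invertible and $\mu q^{-1}\mu^T=\diag(s_0,s_1)$. Write $\mu=(\mu_0,\mu_1)$ and set $\sigma:=q^{-1}\mu_0^Ts_0^{-1}\colon U_0\to W$. Then
\[
\mu_0\sigma=1,\qquad\mu_1\sigma=0,\qquad\sigma^Tq=s_0^{-1}\mu_0.
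\]
Hence $W$ is the $q$-orthogonal direct sum of $\sigma(U_0)$ and the line bundle $\Ker(\mu_0)$. The latter has a unique generator $w$ such that the basis $(\sigma u_1,\dots,\sigma u_{d-1},w)$ has volume $1$. In this basis, $(\mu,q)$ has the form~\eqref{eq:normal}, and by invariance of $\Phi$ the entries $x$ and $c$ are the coordinates of $\Phi(\mu,q)$. No other basis has this property: whenever~\eqref{eq:normal} holds, $\sigma u_k$ is the $k$th basis vector and the last one generates $\Ker(\mu_0)$. So a unique element of $\SL(W)$ moves $(\mu,q)$ into the section, which proves~(a).
\end{proof}

\section{The moduli stack of smooth GM varieties}\label{section:gm}

Fix a basis $v_0,\dots,v_5$ of $V_6$. Let $V_5$ be the span of $v_1,\dots,v_5$ and let $\lambda\in V_6^\vee$ be the coefficient of $v_0$. The basis trivializes $\det(V_5)$ and $\det(V_6)$. We apply Section~\ref{section:linear} to $U=\bw2V_5$ and identify
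\[
\bw3V_6=\bw3V_5\oplus(v_0\wedge U)=U^\vee\oplus U,\qquad\langle\xi,u\rangle:=\xi\wedge v_0\wedge u=-\xi\wedge u.
\]
The symplectic form is then the wedge product, and $j(\xi,w)=q(w,-)+\xi\wedge\mu(-)$.

\subsection{Equations and smoothness}

A pair $(\mu,q)$ defines a map $\bq\colon V_6\to\Sym^2W^\vee$ by
\[
\bq(v)(w,w')=\lambda(v)\,q(w,w')+\bar v\wedge\mu w\wedge\mu w',\qquad\bar v:=v-\lambda(v)v_0\in V_5.
\]
Let $X(\mu,q)\subset\PP(W)$ be the subscheme cut out by the quadrics $\bq(v)$. Over a field, it is the intersection of $\PP(W)$ with a quadric and a cone over $\Gr(2,V_5)$, and this cone has codimension $3$. So $X(\mu,q)$ is nonempty and all its components have dimension at least $n$. Over an algebraically closed field, the smooth GM $n$-folds are exactly the schemes $X(\mu,q)$ that are smooth of dimension $n$.

\begin{prop}\label{proposition:smooth}
Over an algebraically closed field, $X=X(\mu,q)$ is smooth of dimension $n$ if and only if $(\mu,q)$ is admissible and $A=A(\mu,q)$ contains no nonzero decomposable vector.
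\end{prop}

\begin{proof}
For $w\in W$, set $J_w:=\{v\in V_6\mid\bq(v)(w,-)=0\}$. The tangent space to $X$ at a point $[w]$ has codimension $6-\dim(J_w)$. So $X$ is smooth of dimension $n$ if and only if $\dim(J_w)\le2$ for all $[w]\in X$. If the pair is not admissible, there is a point $[w]\in X$ with $\mu w=0$, and then $J_w\supset V_5$. Assume from now on that the pair is admissible. For all $v\in V_6$ and $w\in W$,
\begin{equation}\label{eq:ij}
i(\bar v\wedge\mu w,\lambda(v)w)=v\wedge\mu w,\qquad j(\bar v\wedge\mu w,\lambda(v)w)=\bq(v)(w,-).
\end{equation}
If $[w]\in X$, the bivector $\mu w$ is nonzero and decomposable. If moreover $\dim(J_w)\ge3$, some $v\in J_w$ satisfies $v\wedge\mu w\ne0$, and this decomposable vector lies in $A$ by~\eqref{eq:ij}.

Conversely, suppose that $\bw3V_3\subset A$ for some $3$-dimensional $V_3\subset V_6$. Write a generator as $\xi+v_0\wedge\mu w$, with $j(\xi,w)=0$. We find a point of $X$ whose space $J$ contains $V_3$.

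If $V_3\not\subset V_5$, choose $v\in V_3$ with $\lambda(v)=1$. Then $\mu w$ generates $\bw2(V_3\cap V_5)$ and $\xi=\bar v\wedge\mu w$. By~\eqref{eq:ij}, $v\in J_w$. Hence $[w]\in X$ and $V_3\subset J_w$.

If $V_3\subset V_5$, then $\xi\in A\cap U^\vee$, so $\mu(W)$ lies in the hyperplane $\xi^\perp\subset U$ by Lemma~\ref{lemma:lagrangian}. The subspace $\bw2V_3$ has codimension $6$ in $\xi^\perp$. Its preimage in $W$ thus has dimension at least $d-6\ge2$, so it contains a vector $w'\ne0$ with $q(w',w')=0$. Then $[w']\in X$, and $V_3\subset J_{w'}$ because $V_3\wedge\mu w'$ consists of multiples of $\xi$.
\end{proof}

Let $D\subset\Adm$ be the open subscheme where $A(\mu,q)$ has no decomposable vectors. It is nonempty by Bertini's theorem. For $(\mu,q)\in D(S)$, the map $\mu$ induces a morphism from $X=X(\mu,q)\subset\PP(W)\times S$ to $\Gr(2,V_5)$. The Grassmannian is locally defined by three equations, so $X$ is locally defined by four. By the Jacobian criterion, $X$ is smooth over $S$.

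Let $\cE\subset V_5\otimes\cO_X$ be the pullback of the tautological subbundle and let $\cN^\vee$ be the conormal bundle of $X$. Then $\cE$ is the twisted excess conormal bundle:
\begin{equation}\label{eq:excess}
\cE=\Ker\bigl(V_6\otimes\cO_X\xrightarrow{\ \bq\ }\cN^\vee(2)\bigr).
\end{equation}
Indeed, both sides are subbundles of rank $2$, and if $w$ is a local generator of $\cO_X(-1)$, a local section $v$ of $\cE$ satisfies $v\wedge\mu w=0$, hence $\bq(v)(w,-)=0$.

\begin{lemm}\label{lemma:cohomology}
Let $\KK$ be algebraically closed, let $(\mu,q)\in D(\KK)$, and let $X=X(\mu,q)$. The map $\bq$ is injective and $\bigoplus_pH^0(X,\cO_X(p))=\Sym(W^\vee)/(\bq(V_6))$. Moreover, $H^0(X,\cE^\vee)=V_5^\vee$, and $H^1(X,\cE^\vee)=H^1(X,\cO_X(p))=0$ for all $p$.
\end{lemm}

\begin{proof}
Let $R$ and $M$ be the graded modules of twisted global sections of $\cO$ and of the dual tautological bundle on $\Gr(2,V_5)$. By Bott's theorem, all twists of these two bundles have vanishing $H^1,\dots,H^5$, and $M$ starts in degree $0$ with $M_0=V_5^\vee$. So $R$ and $M$ are Cohen--Macaulay of dimension $7$. The ring $R$ is the quotient of $\Sym(U^\vee)$ by the five Pl\"ucker quadrics.

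Lift $\mu$ to an embedding $W\subset\KK\oplus U$. The affine cone over $X$ has dimension $n+1$ and is cut out in $\Spec(R[t])$ by $6-n$ linear forms and one quadratic form. These $7-n$ forms are therefore a regular sequence on $R[t]$ and on $M[t]$. The two quotients have depth $n+1\ge3$. They are thus the modules of twisted global sections of their associated sheaves $\cO_X$ and $\cE^\vee$, and all twists of these sheaves have vanishing $H^1$. The first quotient has Hilbert series $(1-5z^2+\cdots)(1-z^2)/(1-z)^d$, so $\dim\bq(V_6)=6$.
\end{proof}

\subsection{A presentation of the stack}

\begin{defi}
An object of $\MGM_n$ over a scheme $S$ is a smooth proper morphism $\pi\colon X\to S$ with a relatively ample class $H\in\Pic_{X/S}(S)$, such that each geometric fiber is a smooth GM $n$-fold with its hyperplane class. Morphisms are Cartesian squares that respect $H$.
\end{defi}

This is the definition of~\cite{DK3}. It gives a stack, since $\omega_{X/S}^{-1}$ is relatively ample and so descent is effective.

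Let $G_\lambda\subset\GL(V_6)$ be the stabilizer of the linear form $\lambda$. An element $(g,h)\in G_\lambda\times\GL(W)$ takes a pair $(\mu,q)$ to the pair $(\mu',q')$ defined by
\begin{equation}\label{eq:action}
\mu'\circ h=\bw2g\circ\mu,\qquad\bq'(gv)(hw,hw')=\det(g)\,\bq(v)(w,w').
\end{equation}
For $v\in V_5$, the second equation follows from the first, and for $v=g^{-1}v_0$ it defines $q'$. The map $h$ takes $X(\mu,q)$ to $X(\mu',q')$. In particular, this action preserves $D$.

\begin{prop}\label{proposition:data}
The family $X(\mu,q)$ over $D$ induces an isomorphism
\[
D/(G_\lambda\times\GL(W))\simeq\MGM_n.
\]
\end{prop}

\begin{proof}
It suffices to prove the two statements in italics below. We use Lemma~\ref{lemma:cohomology} together with cohomology and base change, and we shrink $S$ freely in the \'etale topology.

\emph{Every family $\pi\colon X\to S$ is locally of the form $X(\mu,q)$.} Represent $H$ by a line bundle $\cO_X(1)$ and choose an isomorphism $\pi_*\cO_X(1)\simeq W^\vee\otimes\cO_S$. This embeds $X$ in $\PP(W)\times S$. The quadrics containing $X$ form a vector bundle $\cV$ of rank $6$ that commutes with base change. They generate the ideal of $X$, since they do so on each fiber and $X$ is flat. Set
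\[
\cE:=\Ker\bigl(\pi^*\cV\to\cN^\vee(2)\bigr).
\]
By~\eqref{eq:excess}, this vector bundle restricts on each geometric fiber to the pullback of the tautological bundle. Since $H^1(\cO)$ and $H^1(\cE^\vee)$ vanish on the fibers, we can locally choose isomorphisms $\det(\cE^\vee)\simeq\cO_X(1)$ and $\pi_*\cE^\vee\simeq V_5^\vee\otimes\cO_S$. The wedge product of sections of $\cE^\vee$ is then the transpose of a map $\mu\colon W\otimes\cO_S\to\bw2V_5\otimes\cO_S$. The five quadrics $v_k\wedge\mu w\wedge\mu w$ vanish on $X$ because $\bw4\cE=0$, and they are independent on each fiber. Locally, one more quadric $q$ completes them to a basis of $\cV$. Then $X=X(\mu,q)$, and $(\mu,q)\in D(S)$ by Proposition~\ref{proposition:smooth}.

\emph{Every isomorphism $f\colon X=X(\mu,q)\to X(\mu',q')$ in $\MGM_n(S)$ is induced by a unique $(g,h)$ satisfying~\eqref{eq:action}.} This is local on $S$. We may assume that $f$ is induced by some $h\in\GL(W)(S)$. As $h$ identifies the two bundles of quadrics, there exist $g\in\GL(V_6)(S)$ and a unit $\kappa$ with
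\begin{equation}\label{eq:kappa}
\bq'(gv)(hw,hw')=\kappa\,\bq(v)(w,w').
\end{equation}
These conditions determine each of $g$ and $h$ up to a unit. By~\eqref{eq:excess}, $g$ takes $\cE$ to $f^*\cE'$. The linear forms on $V_6\otimes\cO_S$ that vanish on $\cE$ are the multiples of $\lambda$, and likewise for $\cE'$. So a unique rescaling puts $g$ in $G_\lambda(S)$. Next, $\bw2g\circ\mu$ and $\mu'\circ h$ both map $\cO_X(-1)$ isomorphically onto $f^*\det(\cE')$. Since $\pi_*\cO_X=\cO_S$ and $\pi_*\cO_X(1)=W^\vee\otimes\cO_S$, they differ by a unit on $S$, and a unique rescaling of $h$ makes them equal. Taking $v\in V_5$ in~\eqref{eq:kappa} now gives $\kappa=\det(g)$.
\end{proof}

\section{Description as a global quotient}\label{section:global}

\subsection{Lagrangians without decomposable vectors}

Let $\LGradv\subset\LGr(\bw3V_6)$ be the open subscheme of Lagrangians $A$ with $\PP(A)\cap\Gr(3,V_6)=\varnothing$. The next result is needed only for separatedness and for the coarse moduli space. Stable points are understood to have finite stabilizers.

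\begin{lemm}[O'Grady]\label{lemma:stable}
All points of $\LGradv$ are stable for the action of $\SL(V_6)$ on $\LGr(\bw3V_6)$.
\end{lemm}

\begin{proof}
We may assume that $\kk$ is algebraically closed. The Chow form of the ninefold $\Gr(3,V_6)\subset\PP^{19}$ is an invariant homogeneous polynomial in the Pl\"ucker vector $a$ of $A$, and it is nonzero exactly when $A\in\LGradv$. Suppose such an $A$ is not stable. By the Hilbert--Mumford criterion, $a$ has a limit under some nontrivial one-parameter subgroup. The Chow form does not vanish at the limit, which thus defines a point $A_0\in\LGradv$ fixed by that subgroup.

The highest and lowest weight spaces $E_+,E_-\subset\bw3V_6$ are dual to each other. Since $A_0$ is graded and Lagrangian, $A_0\cap E_-$ is the annihilator of $A_0\cap E_+$. Hence $\dim(A_0\cap E)\ge\frac12\dim(E)$ for $E=E_+$ or $E=E_-$. Now $E=\eta\wedge\bw pV'$, where $\eta$ is decomposable and $V'\subsetneq V_6$ is a weight space. As $\dim(V')\le5$, either all vectors of $E$ are decomposable, or the decomposable ones form a cone of codimension $1$ in dimension $6$, or of codimension $3$ in dimension $10$. In each case this cone meets $A_0$ away from $0$, a contradiction.
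\end{proof}

\subsection{The root stack}

We now let the hyperplane $V_5$ vary in the definitions of $L$ and $T$. On $\LGradv\times\PP(V_6^\vee)$, let $\cA$ and $\cV_5$ be the tautological bundles and consider
\[
\varphi\colon\cA\longrightarrow\cU:=(\bw3V_6\otimes\cO)/\bw3\cV_5.
\]
Let $\brS_n$ be the subscheme where $\bw{d+1}\varphi=0$ and $\varphi$ has rank at least $d-1$ at each point. Let $\rS_{n-1}\subset\brS_n$ be defined by $\bw d\varphi=0$, and let $\rS_n$ be its complement. On $\brS_n$, set
\[
\cC:=\Coker(\varphi),\qquad\cL:=\det(\cA)^\vee\otimes\det(\cU)\otimes\det(V_6)^{\otimes e}.
\]
For a section $a$ of $\det(\cA)$, the component $a_d$ is unchanged by shears, so it does not depend on a local splitting of $\bw3V_6\otimes\cO\to\cU$. Since $\bw3\cV_5\simeq\cU^\vee\otimes\det(V_6)$, it is a section of
\[
\bw e(\bw3\cV_5)\otimes\bw d\cU\simeq\bw e\cU^\vee\otimes\bw e\cU^\vee\otimes\det(\cU)\otimes\det(V_6)^{\otimes e}.
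\]
Thus $a\mapsto a_d$ is a $\GL(V_6)$-equivariant bilinear form $m\colon\bw e\cU\otimes\bw e\cU\to\cL$. For $n=5$, it is $\det(\varphi)$.

\begin{defi}
Let $\rT_n$ be the scheme, affine over $\brS_n$, of pairs $(\ell,\rho)$, where $\ell\colon\cL\to\cO$ is an isomorphism and $\rho\colon\bw e\cC\to\cO$ is a linear form such that $\rho\otimes\rho=\ell\circ m$ on $\bw e\cU\otimes\bw e\cU$. Let $\Gm$ act by $t\cdot(\ell,\rho)=(t^2\ell,t\rho)$ and set $\hrS_n:=\rT_n/\Gm$.
\end{defi}

Over the point $V_5\in\PP(V_6^\vee)$, the volume forms turn $\ell$ into a generator $a$ of $\det(A)$ and $\rho$ into an element $r\in\bw dU$. The equation $\varphi(A)\wedge r=0$ says precisely that the linear form $r$ on $\bw eU$ factors through $\bw e\Coker(\varphi)$. The fiber of $\rT_n$ over $V_5$ is therefore the open subscheme $T^\circ\subset T$ where $A\in\LGradv$.

\begin{lemm}\label{lemma:root}
{\rm(a)} The scheme $\brS_n$ is normal and is the geometric quotient of $\rT_n$ by $\Gm$. Zariski locally on $\brS_n$, the morphism $\hrS_n\to\brS_n$ is the product of $\Aff^{6-n}/\bmu_2\to\Aff^{6-n}\gquot\bmu_2$, where $\bmu_2$ acts by $\pm1$, with a smooth scheme.

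{\rm(b)} Let $n\le5$ and $\cR:=(\bw e\cC)^{\vee\vee}$. There is a $(\GL(V_6)\times\Gm)$-equivariant isomorphism
\[
\rT_n\simeq\Spec_{\brS_n}\Bigl(\bigoplus_{p\in\ZZ}\bigl(\cL^p\oplus(\cL^p\otimes\cR)\bigr)\Bigr),
\]
with $\cR$ in degree $1$ and $\cL$ in degree $2$. The multiplication $\cR\otimes\cR\to\cL$ is $\det(\varphi)$ for $n=5$, and it identifies $\cL$ with $(\cR\otimes\cR)^{\vee\vee}$ for $n\le4$.
\end{lemm}

\begin{proof}
Write $\rT_n=\Spec_{\brS_n}(\bigoplus\cB_p)$. The orbit map $\GL(V_6)\to\PP(V_6^\vee)$ has Zariski local sections, so the local model of Proposition~\ref{proposition:torsor}(b) applies to $\rT_n\to\brS_n$, with a larger $B$. In it, $\bigoplus\cB_p=\cO_B[x,c^{\pm1}]$. The $2\times2$ minors of a generic symmetric matrix generate the ideal of the Veronese cone, so $Z=\Aff^{e+1}\gquot\bmu_2$ and $\cB_0=\cO_{\brS_n}$. Restricting to the slice $c=1$ gives~(a).

The universal $\ell$ is a map $\cL\to\cB_2$ that sends generators to units, so $\cB_{p+2}\simeq\cL\otimes\cB_p$ for all $p$. The universal $\rho$ is a map $\bw e\cC\to\cB_1$, which is onto because the entries of $x$ generate $\cB_1$. Setting $c=1$ identifies $\cB_0\oplus\cB_1$ with $\cO_B[x]$. For $n\le5$, this is a normal domain, finite of degree $2$ over the normal domain $\cB_0$, so $\cB_1$ is reflexive of rank $1$. Since $\bw e\cC$ has generic rank $1$, we get $\cB_1\simeq\cR$. For $n=5$, the multiplication is $m=\det(\varphi)$. For $n\le4$, it is an isomorphism away from the locus $x=0$, which has codimension $6-n\ge2$.
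\end{proof}

For $n\le5$, part~(b) shows that $\rT_n$ and $\hrS_n$ are the scheme and the generalized root stack defined in \cite[Section~5.3 and Appendix~A]{DK3}. When $n\le4$, the choice of the identification $(\cR\otimes\cR)^{\vee\vee}\simeq\cL$ plays no role, since the algebra is in any case the sum of all reflexive powers of $\cR$.

A scalar $z\in\GL(V_6)$ acts on $\bw e\cC$ by $z^{3e}$ and on $\cL$ by $z^{6e}$, hence on $\rT_n$ as the element $z^{-3e}\in\Gm$ does. So $\rT_n$ carries an action of
\[
\rG_n:=(\GL(V_6)\times\Gm)/\{(z,z^{3e})\mid z\in\Gm\},
\]
a central extension of $\PGL(V_6)$ by $\Gm$. This defines the action of $\PGL(V_6)$ on $\hrS_n$, and $\hrS_n/\PGL(V_6)=\rT_n/\rG_n$. The group $\rG_n$ is $\GL(V_6)/\bmu_{3|e|}$ for $n\ne5$, and $\PGL(V_6)\times\Gm$ for $n=5$.

\subsection{The moduli stack}

\begin{theo}\label{theorem:main}
For $n\in\{3,4,5,6\}$, there is an isomorphism of stacks
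\[
\MGM_n\simeq\hrS_n/\PGL(V_6)=\rT_n/\rG_n.
\]
The stack $\MGM_n$ is a smooth, irreducible, separated Deligne--Mumford stack of dimension $25-\frac12(5-n)(6-n)$. It is defined and of finite presentation over $\QQ$.
\end{theo}

\begin{proof}
The group $\rG_n$ acts transitively on $\PP(V_6^\vee)$, and the stabilizer of $V_5$ is $G_\lambda\times\Gm$. Hence $\rT_n/\rG_n\simeq T^\circ/(G_\lambda\times\Gm)$. By definition $D=\Phi^{-1}(T^\circ)$, so $\Phi\colon D\to T^\circ$ is an $\SL(W)$-torsor by Proposition~\ref{proposition:torsor}. We claim that it is equivariant for the homomorphism
\[
G_\lambda\times\GL(W)\longrightarrow G_\lambda\times\Gm,\qquad(g,h)\longmapsto(g,\chi),\qquad\chi:=\det(g)^4/\det(h).
\]
This homomorphism is onto with kernel $\SL(W)$, so the claim and Proposition~\ref{proposition:data} give
\begin{equation}\label{eq:chain}
\MGM_n\simeq D/(G_\lambda\times\GL(W))\simeq T^\circ/(G_\lambda\times\Gm)\simeq\rT_n/\rG_n.
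\end{equation}

To prove the claim, let $(\mu',q')$ be given by~\eqref{eq:action}, and mark the objects attached to it with a prime. By~\eqref{eq:action}, the automorphism
\[
\gamma(\xi,w):=\bigl(g\xi+(gv_0-v_0)\wedge\mu'(hw),\ hw\bigr)
\]
of $\bw3V_5\oplus W$ satisfies $i'\circ\gamma=\bw3g\circ i$ and $j'\circ\gamma=\det(g)\,(h^T)^{-1}\circ j$. Thus $A'=gA$. Since $\det(\gamma)=\det(g)^6\det(h)$, taking determinants in~\eqref{eq:sequence} gives the first of the formulas
\[
ga=\det(g)^{6-d}\det(h)^2\,a',\qquad gr=\det(h)\,r',
\]
and the second is immediate from~\eqref{eq:action}. Now $g$ acts on $\det(U)$ by $\det(g)^4$, while
\[
\ell\in\det(A)\otimes\det(U)^\vee\otimes\det(V_6)^{\otimes(-e)},\qquad\rho\in\bw dU\otimes\det(U)^\vee.
\]
As $d+e=10$, we obtain $g\ell=\chi^{-2}\ell'$ and $g\rho=\chi^{-1}\rho'$, which is the claim.

The scheme $D$ is a nonempty open subset of a vector space of dimension $10d+\frac12d(d+1)$, the group $G_\lambda\times\GL(W)$ has dimension $30+d^2$, and everything is defined over $\QQ$. This gives smoothness, irreducibility, the dimension, and finite presentation.

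A reductive group acts properly on its stable locus (\cite[Corollary~2.5]{GIT}). By Lemma~\ref{lemma:stable}, $\LGradv/\PGL(V_6)$ is therefore a separated Deligne--Mumford stack. The morphism from $\hrS_n/\PGL(V_6)$ to this stack is separated and Deligne--Mumford, because its base change $\hrS_n\to\brS_n\to\LGradv$ is so by Lemma~\ref{lemma:root}(a). This completes the proof.
\end{proof}

Spelling out the third stack in~\eqref{eq:chain} describes all families.

\begin{coro}\label{corollary:families}
For any scheme $S$, the groupoid $\MGM_n(S)$ is equivalent to the groupoid of the following data, where $\varphi$, $\cC$, $\cL$, and $m$ are defined as above:
\begin{itemize}
\item a vector bundle $\cV_6$ of rank $6$ and an epimorphism $\cV_6\to\cO_S$, with kernel $\cV_5$;
\item a Lagrangian subbundle $\cA\subset\bw3\cV_6$ with $\bw{n+6}\varphi=0$, such that at each geometric point $\varphi$ has rank at least $n+4$ and $\cA$ has no decomposable vectors;
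\item a line bundle $\cM$, an isomorphism $\ell\colon\cL\to\cM^{\otimes2}$, and a morphism $\rho\colon\bw{5-n}\cC\to\cM$ such that $\rho\otimes\rho=\ell\circ m$.\qed
\end{itemize}
\end{coro}

The substack $\MGM_{n,\mathrm{spe}}$ of special varieties is defined by the maximal minors of $\mu$, that is, by $x=0$ in the local model. Its complement is the substack $\MGM_{n,\mathrm{ord}}$ of ordinary varieties. By Lemma~\ref{lemma:root}(a), $\MGM_{n,\mathrm{ord}}\simeq\rS_n/\PGL(V_6)$, and $\MGM_{n,\mathrm{spe}}$ is a $\bmu_2$-gerbe over $\rS_{n-1}/\PGL(V_6)$. For $n=6$, this gerbe is the whole stack, as in \cite[Corollary~5.13]{DK3}.

\subsection{Coarse moduli spaces}

\begin{theo}\label{theorem:coarse}
Let $n\in\{3,4,5,6\}$. For $p\gg0$, all points of $\brS_n$ are $\PGL(V_6)$-stable with respect to the line bundle $\cO(2p,6)$ on $\LGr(\bw3V_6)\times\PP(V_6^\vee)$. The coarse moduli spaces of $\MGM_n$, $\MGM_{n,\mathrm{ord}}$, and $\MGM_{n,\mathrm{spe}}$ are the quasiprojective GIT quotients
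\[
\brS_n\gquot\PGL(V_6),\qquad\rS_n\gquot\PGL(V_6),\qquad\rS_{n-1}\gquot\PGL(V_6).
\]
\end{theo}

\begin{proof}
For an equivariant projective morphism, the preimage of the stable locus is stable with respect to a relatively ample linearization twisted by a high power of the linearization of the base (\cite[Proposition~2.18]{GIT}). With Lemma~\ref{lemma:stable}, this gives the first statement. Hence $\brS_n\to\brS_n\gquot\PGL(V_6)$ is an affine morphism and a geometric quotient, with quasiprojective target. By Lemma~\ref{lemma:root}(a), the composition $\rT_n\to\brS_n\gquot\PGL(V_6)$ is an affine morphism and a geometric quotient by the reductive group $\rG_n$. In characteristic zero, such a quotient is the coarse moduli space of the quotient stack (\cite[Remark~7.3 and Section~13]{Al}), here $\rT_n/\rG_n\simeq\MGM_n$. The same argument applies to the subschemes $\{\rho\ne0\}$ and $\{\rho=0\}$ of $\rT_n$, whose geometric quotients by $\Gm$ are $\rS_n$ and $\rS_{n-1}$.
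\end{proof}

\begin{thebibliography}{MFK}

\bibitem[Al]{Al} J. Alper, Good moduli spaces for Artin stacks, \emph{Ann. Inst. Fourier} {\bf 63} (2013), 2349--2402.

\bibitem[De]{De} O. Debarre, Gushel--Mukai varieties, survey, arXiv:2001.03485 (updated in 2025).

\bibitem[DK1]{DK1} O. Debarre, A. Kuznetsov, Gushel--Mukai varieties: classification and birationalities, \emph{Algebr. Geom.} {\bf 5} (2018), 15--76.

\bibitem[DK2]{DK2} O. Debarre, A. Kuznetsov, Double covers of quadratic degeneracy and Lagrangian intersection loci, \emph{Math. Ann.} {\bf 378} (2020), 1435--1469.

\bibitem[DK3]{DK3} O. Debarre, A. Kuznetsov, Gushel--Mukai varieties: moduli, \emph{Internat. J. Math.} {\bf 31} (2020), 2050013. Numbering follows arXiv:1812.09186.

\bibitem[H]{Ho} L. H\"ormander, Fourier integral operators. I, \emph{Acta Math.} {\bf 127} (1971), 79--183.

\bibitem[IM]{IM} A. Iliev, L. Manivel, Fano manifolds of degree ten and EPW sextics, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} {\bf 44} (2011), 393--426.

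\bibitem[KP]{KP} A. Kuznetsov, A. Perry, Derived categories of Gushel--Mukai varieties, \emph{Compos. Math.} {\bf 154} (2018), 1362--1406.

\bibitem[MFK]{GIT} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem[OG]{OG} K. O'Grady, Moduli of double EPW-sextics, \emph{Mem. Amer. Math. Soc.} {\bf 240} (2016), no.~1136.

\bibitem[W]{We} H. Weyl, \emph{The classical groups. Their invariants and representations}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
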